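\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\Ps}{\Pi^{\sharp}}
\newcommand{\at}{\widetilde{\alpha}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
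\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Quadratic covariants of Weyl and tilting modules]{Quadratic covariants of Weyl and tilting modules of split reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Nakano found the invariant quadratic forms on the Weyl modules of a split reductive group in characteristic 2. This paper finds all of the quadratic covariants. The space of equivariant quadratic maps $V(\la) \to H^0(\mu)$ has as its dimension the larger of the multiplicities of $\mu$ in the symmetric and exterior squares of the complex representation with highest weight $\la$, less one when $2\la - \mu$ lies in an explicit set of roots. The formula extends to all modules with a Weyl filtration. It gives the invariant quadratic forms on tilting modules and the invariant cubic forms on Weyl modules. In odd characteristic $p$, the invariants of a Weyl module lift to characteristic zero up to degree $p$, and this bound is sharp.
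\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} A self-dual irreducible representation of a complex reductive group is either orthogonal or symplectic. For a split reductive group $G$ over a field $k$ of characteristic 2 this distinction almost disappears. Garibaldi and Nakano \cite[\S9]{GN} proved that the Weyl module $V(\la)$ has a nonzero invariant quadratic form, unique up to a scalar, exactly when $\la = -w_0\la$, with a single exception: the tautological representation of a symplectic group. Their theorem followed work of Willems, Sin and Gow \cite{Willems, SinWillems, GowWillems} on irreducible modules. Korhonen \cite{Korhonen} later used it to decide when the form descends to the irreducible quotient of $V(\la)$, for several families of weights.

An invariant is a covariant of weight zero. A \emph{quadratic covariant of weight $\mu$} on a $G$-module $V$ is a $G$-equivariant quadratic map from $V$ to the induced module $H^0(\mu)$. Examples are the Hessian of a binary form, the Pl\"ucker relations and, in characteristic 2, the map $x \mapsto x^{[2]}$ on the Lie algebra of $E_8$. Over $\C$ these maps are counted by the character of $S^2(V)$. In characteristic 2 that count fails, because the symmetric square of an induced module need not have a good filtration.

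\subsection{} We determine the quadratic covariants of every weight. Write $s(\la,\mu)$ and $a(\la,\mu)$ for the multiplicities of $V(\mu,\C)$ in $S^2(V(\la,\C))$ and in $\Lambda^2(V(\la,\C))$. When $\car k = 2$, Theorem \ref{main} shows that the quadratic covariants $V(\la) \to H^0(\mu)$ form a space of dimension
\begin{equation} \label{intro.eq}
\begin{cases}
\max\{ s(\la,\mu), a(\la,\mu) \} & \text{if $2\la - \mu \notin \Ps$;} \\
\max\{ s(\la,\mu), a(\la,\mu) \} - 1 & \text{if $2\la - \mu \in \Ps$.}
\end{cases}
\end{equation}
Here $\Ps$ is the set of simple roots if $G$ is simply laced, and a slightly larger set of positive roots otherwise (Definition \ref{Ps.def}). For $\mu = 0$ the maximum is 1 precisely when $\la = -w_0\la$, and $2\la \in \Ps$ precisely for the tautological representation of a symplectic group. So the classification in \cite{GN} is the case $\mu = 0$ of \eqref{intro.eq}.

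Theorem \ref{main} also allows $V(\la)$ to be replaced by any module with a Weyl filtration, and shows that the answer depends only on its character. From it we deduce:
\begin{itemize}
\item the quadratic covariants of Weyl modules over an arbitrary commutative ring (Corollary \ref{ring});
\item the number of invariant quadratic forms on every tilting module, and the classification of the tilting modules having a nondegenerate one (Section \ref{tilt.sec}), without the restriction in type $C$ made in \cite[\S7]{GN};
\item the number of invariant cubic forms on every Weyl module in characteristic 2 (Corollary \ref{cubic});
\item the groups $\Ext^1_G(V(\mu), \Lambda^2(H^0(\la)))$, found in \cite[\S11]{GN} for $\mu = 0$ (Theorem \ref{wedge}).
\end{itemize}
Theorem \ref{odd} gives the counterpart for an odd prime $p$. There, invariants of Weyl modules that do not lift to characteristic zero first appear in degree $p+1$.

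\subsection{} The proof uses the canonical basis of Lusztig and Kashiwara \cite{Lusztig, Kashiwara}, in which transposition of bilinear covariants is a signed permutation (Lemma \ref{basis}). We claim no novelty for this fact or for its consequences over $\C$. Its analogue for crystals is due to Kamnitzer and Tingley \cite{KT}. The splitting of a complex tensor square into its symmetric and alternating parts is treated by Carr\'e and Leclerc \cite{CL} in type $A$ and by Gupta \cite{Gupta} in general.

The passage from bilinear to quadratic forms is governed by a first cohomology group, as in \cite{Willems} and \cite{GN}. We compute this obstruction on a Borel subgroup, where it can be written down for every $\mu$, and we show that all of its possible values occur.

Our results concern modules with a Weyl filtration. They do not settle which irreducible modules are orthogonal in characteristic 2.

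\section{Background: Weyl filtrations and covariants}

\subsection{Notation} Our conventions are those of \cite{Jantzen} and \cite{GN}. The group $G$ is split reductive over a field $k$, and modules are finite-dimensional.
\begin{itemize}
\item $T$: a split maximal torus, with character group $X(T)$ and dominant weights $X(T)_+$. The letters $\la$ and $\mu$ always denote dominant weights.
\item $\Pi$: the simple roots, in Bourbaki's numbering.
\item $Q$: the root lattice, with height function $\hgt$.
\item $W$: the Weyl group, with longest element $w_0$. We put $\la^* := -w_0\la$.
\item $B = TU$: the Borel subgroup for the negative roots. The Lie algebra $\uu$ of $U$ has a Chevalley basis $f_\gamma$, of weight $-\gamma$, indexed by the positive roots.
\item $G_1, B_1, T_1, U_1$: the first Frobenius kernels. The Frobenius twist of $M$ is $M^{[1]}$.
\item $V(\la)$, $H^0(\la)$, $T(\la)$: the Weyl, induced and indecomposable tilting modules. We have $V(\la)^* = H^0(\la^*)$. Over a commutative ring $R$ we write $G_R$, $V(\la,R)$ and $H^0(\la,R)$.
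\item $(V : V(\la))$: the multiplicity of $V(\la)$ in a Weyl filtration of $V$.
\end{itemize}

The dimensions that we compute do not change if we enlarge $k$ or replace $G$ by a central cover. In computing them we may therefore take $k$ algebraically closed, and $G$ a product of a torus and a simply connected group.

\subsection{Weyl filtrations} \label{facts} We use three standard facts.
\begin{enumerate}
\item[(W1)] If $V$ has a Weyl filtration, then $\Ext^i_G(V, H^0(\mu)) = \H^i(B, V^* \ot \mu) = 0$ for all $i > 0$ \cite[II.4.5, II.4.13]{Jantzen}.
\item[(W2)] A tensor product of modules with Weyl filtrations has a Weyl filtration. This is the theorem of Wang, Donkin and Mathieu \cite[II.4.21]{Jantzen}.
\item[(W3)] $T(\la)$ has a good filtration, and a Weyl filtration whose first term is $V(\la)$. Its weights lie in $\la + Q$. If $\car k = 2$, then $T(\la)$ and such a Weyl filtration come by base change from the 2-adic integers $\Z_2$ \cite[II.E.19, II.E.20]{Jantzen}.
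\end{enumerate}
Facts (W1) and (W2) also hold over a principal ideal domain \cite[II.B.4, II.B.9]{Jantzen}.

If $M$ is a $G_\Z$-module that is free of finite rank and $R$ is a commutative ring, the universal coefficient theorem \cite[I.4.18]{Jantzen} gives an exact sequence
\begin{equation} \label{uct}
0 \to M^{G_\Z} \ot R \to (M \ot R)^{G_R} \to \Tor_1^{\Z}(\H^1(G_\Z, M), R) \to 0.
\end{equation}

\subsection{Covariants} For $G$-modules $V$ and $V'$ put
\[
\Bil_\mu(V,V') := \Hom_G(V \ot V', H^0(\mu)), \qquad \Quad_\mu V := (S^2(V^*) \ot H^0(\mu))^G.
\]
By Frobenius reciprocity, these are the spaces of scalar-valued bilinear forms $b$ and quadratic forms $q$ satisfying
\[
b(gv,gv') = \mu(g)\, b(v,v'), \qquad q(gv) = \mu(g)\, q(v) \qquad \text{for $g \in B$,}
\]
and we usually view them in this way.

We abbreviate $\Bil_\mu(V,V)$ to $\Bil_\mu V$ and set $b^\op(v,v') := b(v',v)$. The symmetric forms make up a subspace $\Sym_\mu V$. For $q \in \Quad_\mu V$, the polar form $b_q(v,v') = q(v+v') - q(v) - q(v')$ lies in $\Sym_\mu V$.

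When $\car k = 2$, polarization maps $S^2(V^*)$ onto the alternating forms. Its kernel, the space of totally singular forms, is $V^{*[1]}$ \cite[\S3]{GN}.

\section{Bilinear Covariants}

\subsection{Weyl modules} Let $D = \Dist(U_\Z)$ be the ring generated by the divided powers $f_\alpha^{(n)}$ for $\alpha \in \Pi$, and let $D_\gamma$ be its component of weight $-\gamma$. Let $\sigma$ be the anti-automorphism of $D$ that fixes these generators. The antipode $\iota$ of $D$ acts on $D_\gamma$ as $(-1)^{\hgt \gamma} \sigma$.

We have $V(\la,\Z) = Dv^+$ for a highest weight vector $v^+$. Write $I_\la \subseteq D$ for the annihilator of $v^+$. Specializing the canonical basis at 1 gives a $\Z$-basis $\BB$ of $D$, consisting of weight vectors, with the following properties \cite[Theorems 14.4.3 and 14.4.11]{Lusztig}:
\begin{equation} \label{canonical}
\text{$\sigma(\BB) = \BB$, and $I_\la$ is spanned by $I_\la \cap \BB$ for every $\la$.}
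\end{equation}
In particular $\sigma$ permutes the finite set
\[
\BB(\la,\gamma) := \{ x \in \BB \cap D_\gamma \mid \text{$x \notin I_\la$ and $\sigma(x) \notin I_\la$} \}.
\]

\begin{lem} \label{basis}
Let $R$ be a field or $\Z_2$, and put $\gamma = 2\la - \mu$. Then $\Bil_\mu V(\la,R)$ has a basis $\{ b_x \mid x \in \BB(\la,\gamma) \}$, compatible with base change, such that $b_x^\op = (-1)^{\hgt \gamma}\, b_{\sigma(x)}$.
\end{lem}

\begin{proof}
A bilinear form $b$ is $U$-invariant if and only if $b(yv,v') = b(v, \iota(y)v')$ for all $y \in D$. Given $b \in \Bil_\mu V(\la,R)$, define $\phi_b \colon D \to R$ by $\phi_b(x) = b(v^+, xv^+)$. This functional is supported on $D_\gamma$, and
\[
b(yv^+, xv^+) = \phi_b(\iota(y)x) \qquad \text{for $x, y \in D$.}
\]
So $\phi_b$ determines $b$, and it vanishes on the left ideal $I_\la$ and on the right ideal $\iota(I_\la)$. Conversely, any functional with these properties defines an element of $\Bil_\mu V(\la,R)$ by the displayed formula.

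By \eqref{canonical}, $\BB(\la,\gamma)$ is a basis of the component of weight $-\gamma$ in $D/(I_\la + \iota(I_\la))$. Take $\{b_x\}$ to be the dual basis. The last claim holds because $\phi_{b^\op} = \phi_b \circ \iota$.
\end{proof}

\begin{cor} \label{sym.weyl}
If $\car k = 2$, then the sums of the $b_x$ over the $\sigma$-orbits form a basis of $\Sym_\mu V(\la)$, and
\[
\dim \Sym_\mu V(\la) = \max\{ s(\la,\mu), a(\la,\mu) \}.
\]
\end{cor}

\begin{proof}
The first claim is immediate from the lemma. Suppose that $\sigma$ has $n_1$ orbits of size 1 and $n_2$ orbits of size 2 on $\BB(\la, 2\la - \mu)$. Over $\C$, the two eigenspaces of $b \mapsto b^\op$ then have dimensions $n_1 + n_2$ and $n_2$. These dimensions are $s(\la,\mu)$ and $a(\la,\mu)$ in some order.
\end{proof}

\subsection{Extending symmetric covariants} The sign in Lemma \ref{basis} does not change when $\la$ is moved by an element of $Q$. This is what allows us to pass from Weyl modules to modules with a Weyl filtration.

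\begin{prop} \label{sym.ext}
Suppose that $\car k = 2$, that $V(\la) \subseteq V$, and that $V/V(\la)$ has a Weyl filtration. Then the restriction map $\Sym_\mu V \to \Sym_\mu V(\la)$ is surjective.
\end{prop}

\begin{proof}
By (W1) and (W3), the inclusion of $V(\la)$ in $T(\la)$ extends to a homomorphism $V \to T(\la)$. So we may take $V = T(\la)$. We may also assume that $2\la - \mu \in Q$, as otherwise $\Sym_\mu V(\la) = 0$.

Lift a Weyl filtration of $T(\la)$ to a filtration $V(\la,\Z_2) = M_1 \subset \cdots \subset M_n$ over $\Z_2$. Let the group $\Sigma_2$ of order 2 act on each $\Bil_\mu M_i$ by
\[
b \mapsto (-1)^{\hgt(2\la - \mu)}\, b^\op.
\]
By Lemma \ref{basis} and Corollary \ref{sym.weyl}, $\Sym_\mu V(\la)$ is spanned by reductions of $\Sigma_2$-fixed elements of $\Bil_\mu M_1$. A fixed element of $\Bil_\mu M_n$ reduces to a symmetric form on $T(\la)$. It therefore suffices to extend fixed elements from $M_i$ to $M_{i+1}$.

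Write $M_{i+1}/M_i = V(\nu,\Z_2) =: N$. By (W1) and (W2), restriction $\Bil_\mu M_{i+1} \to \Bil_\mu M_i$ is surjective, and its kernel $K$ fits in an exact sequence
\[
0 \to \Bil_\mu N \to K \to \Bil_\mu(M_i, N) \oplus \Bil_\mu(N, M_i) \to 0.
\]
The group $\Sigma_2$ interchanges the two summands on the right. Since $\nu \in \la + Q$, the heights of $2\nu - \mu$ and $2\la - \mu$ have the same parity, so $\Sigma_2$ permutes the basis of $\Bil_\mu N$ given by Lemma \ref{basis}. Thus both outer terms are permutation lattices. Such lattices have zero first cohomology, whence $\H^1(\Sigma_2, K) = 0$ and fixed elements extend.
\end{proof}

\begin{cor} \label{sym.add}
In the situation of Proposition \ref{sym.ext}, put $V' = V(\la)$ and $V'' = V/V'$. Then
\[
\dim \Sym_\mu V = \dim \Sym_\mu V' + \dim \Sym_\mu V'' + \dim \Bil_\mu(V', V'').
\]
\end{cor}

\begin{proof}
The kernel of $\Sym_\mu V \to \Sym_\mu V'$ maps to $\Bil_\mu(V',V'')$ by restriction to $V' \times V$, and the kernel of this second map is $\Sym_\mu V''$. We check that the second map is onto. By (W1) and (W2), any $c \in \Bil_\mu(V',V'')$ extends to some $\tilde c \in \Bil_\mu(V,V'') \subseteq \Bil_\mu V$. Then $\tilde c + \tilde c^{\,\op}$ is symmetric and restricts to $c$.
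\end{proof}

\section{Which symmetric covariants are polar forms?}

In this section $\car k = 2$.

\subsection{A set of roots} Some structure constants of $\uu$ vanish in characteristic 2, so the simple root vectors need not generate $\uu$.

\begin{defn} \label{Ps.def}
Consider a component of the Dynkin diagram with a multiple bond. Let $\alpha$ be the long simple root on that bond, and number the short simple roots of the component so that $\alpha, \beta_1, \ldots, \beta_m$ is a path. The set $\Ps$ consists of $\Pi$ together with the roots
\[
\alpha + 2\beta_1 + \cdots + 2\beta_r \qquad (1 \le r \le m)
\]
from all such components. Explicitly:
\[
\begin{array}{c|l}
\text{type} & \Ps \setminus \Pi \\ \hline
A_n,\ D_n,\ E_n & \text{empty} \\
B_n & \alpha_{n-1} + 2\alpha_n \\
C_n & 2\alpha_i + \cdots + 2\alpha_{n-1} + \alpha_n \quad (1 \le i < n) \\
F_4 & \alpha_2 + 2\alpha_3, \quad \alpha_2 + 2\alpha_3 + 2\alpha_4 \\
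G_2 & 2\alpha_1 + \alpha_2
\end{array}
\]
\end{defn}

\begin{lem} \label{abel}
The $B$-module $\ab := \uu/[\uu,\uu]$ is spanned by the images of the $f_\gamma$ with $\gamma \in \Ps$.
\end{lem}

\begin{proof}
We may assume that the root system is irreducible. Outside type $G_2$, if $\eta$, $\zeta$ and $\eta + \zeta$ are positive roots, then $[f_\eta, f_\zeta] = \pm f_{\eta + \zeta}$ unless $\eta$ and $\zeta$ are both strictly shorter than their sum. So $[\uu,\uu]$ contains $f_\gamma$ whenever $\gamma$ is short and not simple, and whenever $\gamma$ is a sum of two long positive roots. What remains are the short simple roots and the simple roots of the subsystem of long roots, and these make up $\Ps$.

In type $G_2$, the roots $\alpha_1 + \alpha_2$, $\alpha_1 + (2\alpha_1 + \alpha_2)$ and $\alpha_2 + (3\alpha_1 + \alpha_2)$ are obtained with structure constants $\pm 1$, $\pm 3$ and $\pm 1$.
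\end{proof}

\subsection{The obstruction} For a $G$-module $V$ put
\[
E^0_\mu(V) := (V^{*[1]} \ot \mu)^B, \qquad E^1_\mu(V) := (\ab^* \ot V^{*[1]} \ot \mu)^B,
\]
and $E_\mu(V) := E^0_\mu(V) \oplus E^1_\mu(V)$. An element of $E_\mu(V)$ is a function $\psi(x,v)$ of $x \in k \oplus \ab$ and $v \in V$ that is linear in $x$, is a totally singular quadratic form in $v$, and transforms under $B$ by $\mu$.

Let $k \oplus \uu$ act on $V$, with the first summand acting by scalars. For $b \in \Sym_\mu V$ set
\[
\delta(b)(x,v) := b(xv,v) \qquad \text{for $x \in k \oplus \uu$ and $v \in V$.}
\]
As $\car k = 2$, every such $x$ is self-adjoint for $b$. It follows that $b(xv,v)$ is additive in $v$, and that
\[
b([x,y]v,v) = b(yv,xv) - b(xv,yv) = 0 \qquad \text{for $x, y \in \uu$.}
\]
We obtain a linear map $\delta \colon \Sym_\mu V \to E_\mu(V)$, natural in $V$.

\begin{prop} \label{polar}
Suppose $V$ has a Weyl filtration. A form $b \in \Sym_\mu V$ is the polar form of an element of $\Quad_\mu V$ if and only if $\delta(b) = 0$.
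\end{prop}

\begin{proof}
An element $x \in \uu$ sends a quadratic form $q$ to the form $v \mapsto b_q(xv,v)$. Since polar forms are alternating, the condition is necessary.

Conversely, suppose that $b \ne 0$ and $\delta(b) = 0$. Then $b$ is alternating. The preimage $Y \subseteq S^2(V^*) \ot \mu$ of the line $kb$ under polarization is therefore an extension of $B$-modules
\[
0 \to V^{*[1]} \ot \mu \to Y \to k \to 0,
\]
which we must split. By hypothesis $\uu$, and hence $U_1$, acts trivially on $Y$. Taking $T_1$-invariants is exact, so we get an exact sequence of $B/B_1$-modules
\[
0 \to (V^{*[1]} \ot \mu)^{T_1} \to Y^{B_1} \to k \to 0.
\]
If $\mu \notin 2X(T)$, the left term is zero. If $\mu = 2\nu$, then $\nu$ is dominant and the left term is $(V^* \ot \nu)^{[1]}$. The class of the extension then lies in $\H^1(B, V^* \ot \nu)$, which is zero by (W1).
\end{proof}

\subsection{Every obstruction occurs} We begin with Weyl modules.

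\begin{lem} \label{onto.weyl}
The space $E^0_\mu(V(\la))$ has dimension 1 if $2\la = \mu$, the space $E^1_\mu(V(\la))$ has dimension 1 if $2\la - \mu \in \Ps$, and in all other cases these spaces are zero. The map $\delta \colon \Sym_\mu V(\la) \to E_\mu(V(\la))$ is surjective.
\end{lem}

\begin{proof}
Put $\gamma = 2\la - \mu$. The orbit $Uv^+$ spans $V(\la)$, so $\psi \in E_\mu(V(\la))$ is determined by the linear form $\psi(-,v^+)$. That form is supported on the weight space of $k \oplus \ab$ of weight $-\gamma$. By Lemma \ref{abel}, the dimensions are at most those stated. It remains to find, for $\gamma \in \{0\} \cup \Ps$, some $b \in \Sym_\mu V(\la)$ with $\delta(b) \ne 0$.

If $\gamma = 0$, take $b(v,v') = \ell(v)\ell(v')$, where $\ell \colon V(\la) \to k$ is the projection on the highest weight space.

Now let $\gamma \in \Ps$. If $\gamma$ is simple, put $\beta = \gamma$ and $r = 0$. Otherwise $\gamma = \alpha + 2\beta_1 + \cdots + 2\beta_r$, and we put $\beta = \beta_r$. Let $\omega$ be the fundamental weight belonging to $\beta$. Since $\langle \gamma, \beta^\vee \rangle > 0$ and $2\la - \gamma$ is dominant, $\la - \omega$ is dominant. The composite
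\[
V(\la) \to V(\omega) \ot V(\la - \omega) \to V(\omega) \ot (\la - \omega)
\]
is a map of $B$-modules taking $v^+$ to $v^+ \ot 1$. Pulling forms back along it, we are reduced to the case $\la = \omega$.

Let $L$ be the Levi subgroup whose simple roots are those occurring in $\gamma$. Then $D_\gamma$ lies in the distribution algebra of $U \cap L$, and $v^+$ generates a Weyl module for $L$ \cite[II.5.21]{Jantzen}. By the proof of Lemma \ref{basis}, the functionals $\phi_b$ are the same for $G$ and for $L$. So we may replace $G$ by the derived group of $L$, and there are two cases.
\begin{itemize}
\item $G = \Sp_{2r+2}$, $V(\omega)$ is the tautological module, and $\mu = 0$. The symplectic form shows that $\Bil_\mu V(\omega) \ne 0$. The weight space of weight $\omega - \gamma$ is spanned by $f_\gamma v^+$, because $\langle \omega, \gamma^\vee \rangle = 1$.
\item $G$ has type $G_2$, $V(\omega)$ has dimension 7, and $\mu = \omega = \gamma$. The cross product on $\C^7$ and Lemma \ref{basis} show that $\Bil_\mu V(\omega) \ne 0$. The zero weight space is a line. It is spanned by $f_\beta v$ for a vector $v$ of weight $\beta$, since no other positive multiple of a simple root is a weight of $V(\omega)$. As $\beta$ and $\gamma$ are conjugate under $W$, this line is also spanned by $f_\gamma v^+$.
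\end{itemize}
In both cases $D_\gamma v^+$ lies in the line spanned by $f_\gamma v^+$, so $b \mapsto b(v^+, f_\gamma v^+)$ is injective on $\Bil_\mu V(\omega)$. That space is therefore spanned by a single form $b$, which is symmetric because $\car k = 2$. Finally $\delta(b)(f_\gamma, v^+) \ne 0$.
\end{proof}

\begin{prop} \label{four}
If $V$ has a Weyl filtration, then the sequence
\[
0 \to E^0_\mu(V) \to \Quad_\mu V \to \Sym_\mu V \xrightarrow{\ \delta\ } E^0_\mu(V) \oplus E^1_\mu(V) \to 0
\]
is exact, and $\dim E^1_\mu(V)$ is the sum of the $(V : V(\la))$ over the weights $\la$ with $2\la - \mu \in \Ps$.
\end{prop}

\begin{proof}
The kernel of polarization is $E^0_\mu(V)$, and Proposition \ref{polar} gives exactness at $\Sym_\mu V$. For the other claims we use induction on the length of a Weyl filtration. Let $V' = V(\la)$ be its first term and put $V'' = V/V'$. The sequence
\[
0 \to E_\mu(V'') \to E_\mu(V) \to E_\mu(V')
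\]
is exact. By Proposition \ref{sym.ext} and Lemma \ref{onto.weyl}, the subspace $\delta(\Sym_\mu V)$ of $E_\mu(V)$ maps onto $E_\mu(V')$. By induction it contains $E_\mu(V'')$. Hence $\delta$ is onto, and $\dim E^1_\mu(V) = \dim E^1_\mu(V') + \dim E^1_\mu(V'')$. Lemma \ref{onto.weyl} now gives the dimension.
\end{proof}

\section{Quadratic covariants when $\car k = 2$}

\subsection{} If $V$ has a Weyl filtration, write $V_\C$ for the complex representation with the same character, and $s(V,\mu)$ for the multiplicity of $V(\mu,\C)$ in $S^2(V_\C)$. Put
\[
e(\la,\mu) := \begin{cases}
\max\{ 0,\ a(\la,\mu) - s(\la,\mu) \} & \text{if $2\la - \mu \notin \Ps$;} \\
\max\{ 0,\ a(\la,\mu) - s(\la,\mu) \} - 1 & \text{if $2\la - \mu \in \Ps$.}
\end{cases}
\]

\begin{theorem} \label{main}
Let $G$ be split reductive over a field of characteristic 2, and let $\mu \in X(T)_+$.
\begin{enumerate}
\item \label{main.weyl} For every $\la \in X(T)_+$,
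\[
\dim \Quad_\mu V(\la) = \begin{cases}
\max\{ s(\la,\mu), a(\la,\mu) \} & \text{if $2\la - \mu \notin \Ps$;} \\
\max\{ s(\la,\mu), a(\la,\mu) \} - 1 & \text{if $2\la - \mu \in \Ps$.}
\end{cases}
\]
\item \label{main.filt} For every $G$-module $V$ with a Weyl filtration,
\[
\dim \Quad_\mu V = s(V,\mu) + \sum_{\la \in X(T)_+} (V : V(\la))\, e(\la,\mu).
\]
\item \label{main.ext} If $V' \subseteq V$ and both $V'$ and $V/V'$ have Weyl filtrations, then every element of $\Quad_\mu V'$ extends to an element of $\Quad_\mu V$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $V$ with a Weyl filtration, Proposition \ref{four} gives
\[
\dim \Quad_\mu V = \dim \Sym_\mu V - \dim E^1_\mu(V).
\]
Together with Corollary \ref{sym.weyl} and Lemma \ref{onto.weyl}, this proves \eqref{main.weyl}.

Let $V' \subseteq V$ be as in \eqref{main.ext}, and put $V'' = V/V'$. By (W1) and (W2), $\dim \Bil_\mu(V',V'')$ is the multiplicity of $V(\mu,\C)$ in $V'_\C \ot V''_\C$. Therefore
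\begin{equation} \label{s.add}
s(V,\mu) = s(V',\mu) + s(V'',\mu) + \dim \Bil_\mu(V',V'').
\end{equation}
Subtracting this from Corollary \ref{sym.add} and using induction, we find
\[
\dim \Sym_\mu V - s(V,\mu) = \sum_\la (V : V(\la)) \max\{ 0,\ a(\la,\mu) - s(\la,\mu) \}.
\]
Part \eqref{main.filt} follows from the value of $\dim E^1_\mu(V)$ in Proposition \ref{four}.

For \eqref{main.ext}, a form $q \in \Quad_\mu V$ that vanishes on $V'$ yields an element of $\Bil_\mu(V',V'')$ by polarization. If that element is zero, then $q$ comes from $V''$. So the kernel of restriction has dimension at most $\dim \Quad_\mu V'' + \dim \Bil_\mu(V',V'')$. By \eqref{main.filt} and \eqref{s.add}, this number equals $\dim \Quad_\mu V - \dim \Quad_\mu V'$, so restriction is onto.
\end{proof}

The proof also exhibits the covariants. If $2\la - \mu \notin \{0\} \cup \Ps$, then polarization is an isomorphism $\Quad_\mu V(\la) \to \Sym_\mu V(\la)$, and Corollary \ref{sym.weyl} gives a basis indexed by the $\sigma$-orbits on $\BB(\la, 2\la - \mu)$.

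\subsection{Examples} In each of the following, some covariant is absent in characteristic zero.

\begin{eg}[Binary forms]
Let $G = \SL_2$ and $\la = m\omega_1$. The weights $\mu$ occurring in the tensor square are $2\la - i\alpha_1$ for $0 \le i \le m$, each once. Over $\C$ there is a quadratic covariant for each even $i$, the $i$-th transvectant of a form with itself. In characteristic 2 there is one for each $i \ne 1$.
\end{eg}

\begin{eg}[Lie algebras] \label{lie.eg}
Let $G$ be simply connected of type $D_n$ ($n \ge 4$) or $E_n$, with highest root $\at$. Then $V(\at)$ is the Lie algebra of $G$, and $s(\at,\at) = 0$, $a(\at,\at) = 1$. So in characteristic 2 the quadratic covariants $V(\at) \to H^0(\at)$ form a line. It is spanned by $x \mapsto x^{[2]}$, followed by the natural map $V(\at) \to H^0(\at)$.
\end{eg}

\subsection{Integral models} The answer over $\FF_2$ determines the answer over every ring.

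\begin{cor} \label{ring}
For every commutative ring $R$, the $R$-module of $G_R$-equivariant quadratic maps $V(\la,R) \to H^0(\mu,R)$ is isomorphic to
\[
R^{\,s(\la,\mu)} \oplus \{ r \in R \mid 2r = 0 \}^{\,e(\la,\mu)}.
\]
\end{cor}

\begin{proof}
Apply \eqref{uct} to $M = S^2(V(\la,\Z)^*) \ot H^0(\mu,\Z)$. Multiplication by 2 on a symmetric square factors through the tensor square, so $\H^1(G_\Z,M)$ is killed by 2, by (W1) and (W2). Taking $R = \C$ shows that $M^{G_\Z}$ has rank $s(\la,\mu)$. Taking $R = \FF_2$ and using Theorem \ref{main} then gives $\H^1(G_\Z,M) \cong (\Z/2)^{e(\la,\mu)}$. Finally, \eqref{uct} splits because $M^{G_\Z}$ is a direct summand of the abelian group $M$.
\end{proof}

\section{Invariant Quadratic Forms on Tilting Modules} \label{tilt.sec}

\subsection{} We now take $\mu = 0$. A dominant root that pairs evenly with every coroot is the highest root of a component of type $C_n$ for some $n \ge 1$, and such a root belongs to $\Ps$. So $2\la \in \Ps$ if and only if $G$ acts on $V(\la)$ through the tautological representation of some $\Sp_{2n}$. We call these weights $\la$ \emph{tautological}.

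\begin{cor} \label{inv.dim}
Suppose $\car k = 2$. Let $V$ be a module with a Weyl filtration, for instance a tilting module, and put $m_\la = (V : V(\la))$. Then
\[
\dim (\Quad V)^G = \frac12 \sum_{\la \ne \la^*} m_\la m_{\la^*} + \sum_{\la = \la^*} \binom{m_\la + 1}{2} - \sum_{\la\ \mathrm{tautological}} m_\la.
\]
\end{cor}

\begin{proof}
Each pair $\{\la,\la^*\}$ with $\la \ne \la^*$ contributes $m_\la m_{\la^*}$ to $s(V,0)$. A weight $\la = \la^*$ contributes $\binom{m_\la + 1}{2}$ if $V(\la,\C)$ is orthogonal, and $\binom{m_\la}{2}$ if it is symplectic. Moreover $e(\la,0) = 1$ if $V(\la,\C)$ is symplectic and $\la$ is not tautological, and $e(\la,0) = 0$ otherwise. Apply Theorem \ref{main}\eqref{main.filt}.
\end{proof}

\subsection{Nondegenerate forms} The extension property in Theorem \ref{main} decides which tilting modules carry a nondegenerate form.

\begin{theorem} \label{tilt}
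Suppose $\car k = 2$. The tilting module $M = \bigoplus_\la T(\la)^{n_\la}$ has a $G$-invariant quadratic form with nondegenerate polar form if and only if both of the following hold:
\begin{enumerate}
\item $n_\la = n_{\la^*}$ for all $\la$;
\item $n_\la$ is even whenever $\la$ is zero or tautological.
\end{enumerate}
\end{theorem}

\begin{proof}
The module $T(\la) \oplus T(\la^*) = T(\la) \oplus T(\la)^*$ has a hyperbolic form. For sufficiency it thus remains to treat $T(\la)$ when $\la = \la^*$ is neither zero nor tautological. By Theorem \ref{main}, $V(\la)$ has a nonzero invariant quadratic form, and this extends to an invariant form $q$ on $T(\la)$. As $E^0_0(V(\la)) = 0$, the form $b_q$ is nonzero on $V(\la)$. So the map $T(\la) \to T(\la)^* \cong T(\la)$ given by $b_q$ is nonzero on the highest weight line. It is not nilpotent, and hence it is an isomorphism, because $T(\la)$ is indecomposable.

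Conversely, let $q$ be such a form on $M$. Then $M \cong M^*$, which gives (a). Let $\la$ be zero or tautological. The module $L = T(\la) = V(\la)$ is irreducible, and its invariant bilinear forms are the multiples of one nondegenerate symmetric form $c$. Define a bilinear form $\beta$ on $\Hom_G(L,M)$ by
\[
b_q(fv, gv') = \beta(f,g)\, c(v,v').
\]
Through $b_q$ and $c$, this form is identified with the composition pairing $\Hom_G(M,L) \times \Hom_G(L,M) \to k$. Its rank is therefore $n_\la$, the multiplicity of $L$ as a direct summand of $M$.

Now $\beta(f,f)\,c$ is the polar form of $q \circ f$, whereas $\delta(c) \ne 0$ by Lemma \ref{onto.weyl}. Proposition \ref{polar} forces $\beta(f,f) = 0$. So $\beta$ is alternating and its rank is even.
\end{proof}

\section{Forms of Higher Degree}

\subsection{Cubic forms} In this section $\car k = p > 0$. Let $e_n(\la,\mu)$ be the amount by which the dimension of $(S^n(V(\la)^*) \ot H^0(\mu))^G$ exceeds the corresponding dimension over $\C$. By \eqref{uct} it is nonnegative, and it is zero exactly when these covariants are spanned by reductions of integral ones.

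We have $e_n = 0$ for $n < p$, since $S^n$ is then a direct summand of the $n$-th tensor power. For $p = 2$, Theorem \ref{main} says that $e_2 = e$.

Put $A = \Z_{(p)}$ and $N = V(\la,A)^* = H^0(\la^*,A)$, and write $\Sigma_n$ for the symmetric group.

\begin{lem} \label{pplus}
$e_{p+1}(\la,0) = e_p(\la,\la^*)$.
\end{lem}

\begin{proof}
The permutation module $A^{p+1}$ of $\Sigma_{p+1}$ is $A \oplus P$, where $P$ consists of the vectors with sum zero. As $P$ is free over a Sylow $p$-subgroup, it is projective. Tensoring with $N^{\ot (p+1)}$ over $A\Sigma_{p+1}$ gives
\[
S^p(N) \ot N \cong S^{p+1}(N) \oplus N',
\]
where $N'$ is a direct summand of a sum of copies of $N^{\ot (p+1)}$. By (W1) and (W2), $N'$ has no higher cohomology, so its invariants commute with base change.
\end{proof}

\begin{cor} \label{cubic}
If $\car k = 2$, the space of invariant cubic forms on $V(\la)$ has dimension $\dim S^3(V(\la,\C))^{G_\C} + e(\la,\la^*)$. \qed
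\end{cor}

For instance, each Lie algebra in Example \ref{lie.eg} has an invariant cubic form in characteristic 2, unique up to a scalar.

\subsection{Odd characteristic} For a dominant weight $\nu$ and $j \ge 0$, put
\[
m_j(\la,\nu) := \sum_{y \in W} (-1)^{\ell(y)}\, \mathcal{P}_j(y \cdot \la - \nu),
\]
where $y \cdot \la$ is the dot action and $\mathcal{P}_j(\gamma)$ counts the ways of writing $\gamma$ as an unordered sum of $j$ positive roots. These numbers are the coefficients of Lusztig's $q$-analogue of weight multiplicity.

\begin{theorem} \label{odd}
Suppose $p$ is odd.
\begin{enumerate}
\item \label{odd.inv} $e_n(\la,0) = 0$ for all $G$, all $\la$ and all $n \le p$.
\item \label{odd.cov} Let $G$ be semisimple and simply connected, with $p$ larger than the Coxeter number of each simple factor. Then $e_p(\la,\mu) = 0$ unless $\mu = w \cdot 0 + p\nu$ with $w \in W$ and $\nu \in X(T)_+$. In that case $e_p(\la,\mu)$ is the sum of the $m_j(\la,\nu)$ over those $j$ for which $\ell(w) + 2j - 1$ is a positive multiple of $2p-2$.
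\item \label{odd.sharp} There exist $G$ and $\la$ with $e_{p+1}(\la,0) \ne 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{odd.inv} We may assume $n = p$ and $\la \ne 0$. Let $M$ be the lattice of invariant $p$-linear forms on $V(\la,\Z)$. By \eqref{uct}, (W1) and (W2), the invariant $p$-linear forms on $V(\la)$ are $M \ot k$.

Lusztig showed that the cyclic shift of the factors permutes, up to sign, the basis of $M$ dual to the canonical basis of the coinvariants \cite[28.2.9]{Lusztig}; see also \cite{Westbury}. As $p$ is odd, $M$ is thus a permutation lattice for a Sylow $p$-subgroup of $\Sigma_p$. So $\H^1(\Sigma_p,M)$ has no $p$-torsion, and $(M \ot k)^{\Sigma_p} = M^{\Sigma_p} \ot k$.

The rank of $M^{\Sigma_p}$ is the dimension of the space of invariants of degree $p$ over $\C$. The kernel of the polarization map $S^p(V(\la)^*)^G \to (M \ot k)^{\Sigma_p}$ is $(V(\la)^{*[1]})^G = 0$ \cite[\S3]{GN}. Hence $e_p(\la,0) \le 0$.

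\eqref{odd.cov} We use the following results of Andersen--Jantzen \cite{AJ} and Kumar--Lauritzen--Thomsen \cite[Theorems 2, 7 and 8]{KLT}. The group $\H^i(G_1,H^0(\mu))$ is zero unless $\mu = w \cdot 0 + p\nu$ and $i = \ell(w) + 2j$ with $j \ge 0$. In that case it is the Frobenius twist of $\operatorname{ind}_B^G(S^j(\uu^*) \ot \nu)$, a module with a good filtration in which $H^0(\la)$ occurs $m_j(\la,\nu)$ times.

We may take $k = \FF_p$. By (W1), the Lyndon--Hochschild--Serre spectral sequence for $G_1$ that computes
\[
F^i := \Ext^i_G(V(\la)^{[1]}, H^0(\mu))
\]
collapses. So $F^i$ has dimension $m_j(\la,\nu)$ in the case just described, and is zero otherwise. In particular, $F^i$ vanishes either for all odd $i$ or for all even $i$.

Put $C^i := \H^i(G_A, S^p(N) \ot H^0(\mu,A))$. For $i \ge 1$ this group is killed by $p$, because multiplication by $p!$ on $S^p(N)$ factors through $N^{\ot p}$. It therefore embeds in the cohomology of the reduction mod $p$, so it is finite, and it is zero for large $i$ \cite[II.4.7, II.4.10]{Jantzen}. By \eqref{uct}, $e_p(\la,\mu) = \dim C^1$.

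Write $\Gamma^j$ for the $j$-th divided power. The Koszul complexes of $N$,
\begin{gather*}
0 \to \Gamma^p \to \Gamma^{p-1} \ot \Lambda^1 \to \cdots \to \Gamma^1 \ot \Lambda^{p-1} \to \Lambda^p \to 0, \\
0 \to \Lambda^p \to \Lambda^{p-1} \ot S^1 \to \cdots \to \Lambda^1 \ot S^{p-1} \to S^p \to 0,
\end{gather*}
are exact. Together they have $d := 2p-2$ inner terms, each a direct summand of $N^{\ot p}$. By dimension shifting,
\[
\H^i(G_A, \Gamma^p(N) \ot H^0(\mu,A)) \cong C^{i-d} \qquad \text{for $i > d$.}
\]
Symmetrization embeds $S^p(N)$ in $\Gamma^p(N)$ with cokernel $(N/pN)^{[1]}$. This gives exact sequences
\[
F^{i-1} \to C^i \to C^{i-d} \to F^i \to C^{i+1} \qquad \text{for $i > d$.}
\]

Consider a parity in which all $F^i$ vanish. In that parity the maps $C^i \to C^{i-d}$ are onto, so by descending induction $C^i = 0$ for all $i \ge 1$ of that parity. If the parity is odd, then $C^1 = 0$. If it is even, then $0 \to C^i \to C^{i-d} \to F^i \to 0$ is exact for all odd $i > d$. In both cases
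\[
\dim C^1 = \sum_{m \ge 1} \dim F^{1 + md},
\]
which is the claim.

\eqref{odd.sharp} Since $p-2$ is prime to $2p-2$, we can choose $r > 1$ with $r(p-2) \equiv 1 \bmod (2p-2)$. Take $G = (\SL_2)^r$ and $\la = (p-2, \ldots, p-2)$. Then $\la^* = \la = w_0 \cdot 0 + p\nu$ with $\nu = (1, \ldots, 1)$. The number $m_j(\la,\nu)$ is 1 for $j = r(p-3)/2$ and zero otherwise, and for that $j$ we have $\ell(w_0) + 2j = r(p-2)$. By \eqref{odd.cov} and Lemma \ref{pplus}, $e_{p+1}(\la,0) = 1$.
\end{proof}

\section{Cohomology of $\Lambda^2$ of Induced Modules}

\subsection{} We end by extending the computation of $\H^1(G, \Lambda^2(H^0(\la)))$ in \cite[\S11]{GN} from the trivial module to every Weyl module $V(\mu)$.

\begin{theorem} \label{wedge}
If $\car k = 2$, then
\[
\dim \Ext^1_G(V(\mu), \Lambda^2(H^0(\la))) = \begin{cases}
|s(\la,\mu) - a(\la,\mu)| - 1 & \text{if $2\la - \mu \in \{0\} \cup \Ps$;} \\
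|s(\la,\mu) - a(\la,\mu)| & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
The right side is unchanged when $(\la,\mu)$ is replaced by $(\la^*,\mu^*)$. So it suffices to show that it is the dimension of $X := \H^1(G, \Lambda^2(V^*) \ot H^0(\mu))$ for $V = V(\la)$.

Tensor the sequence $0 \to \Lambda^2(V^*) \to V^* \ot V^* \to S^2(V^*) \to 0$ with $H^0(\mu)$ and take invariants. By (W1) and (W2) we obtain an exact sequence
\[
0 \to \operatorname{Alt}_\mu V \to \Bil_\mu V \to \Quad_\mu V \to X \to 0,
\]
where $\operatorname{Alt}_\mu V$ is the space of alternating forms in $\Sym_\mu V$. That space is the kernel of the first component of $\delta$, which maps onto $E^0_\mu(V)$ by Lemma \ref{onto.weyl}. Writing $s = s(\la,\mu)$ and $a = a(\la,\mu)$, we find
\[
\dim X = \bigl( \max\{s,a\} - \dim E^0_\mu(V) \bigr) - (s + a) + \bigl( \max\{s,a\} - \dim E^1_\mu(V) \bigr).
\]
This equals $|s - a| - \dim E_\mu(V)$, and Lemma \ref{onto.weyl} completes the proof.
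\end{proof}

\end{document}
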